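# Self-Simulability of Groups Is Geometric, but UFOs Do Not Detect It

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a finitely generated group which is neither extraterrestrial nor strongly self-simulable, and which can be chosen with decidable word problem. This answers a question asked by Barbieri, Blot, Sablik and Salo in 2025. We also give a property of the Cayley graph which is equivalent to strong self-simulability for every infinite finitely generated group. It follows that strong self-simulability is invariant under quasi-isometries, which was known for finitely presented groups.

## 1 Introduction

Which conditions on a colouring can be forced by finitely many tiles? Berger [5] and Robinson [18] showed that tiles can run a Turing machine everywhere in the Euclidean plane. Margenstern [15] and Kari [12] proved that the domino problem is undecidable in the hyperbolic plane too. Still, some computable conditions cannot be forced. The classical example asks the two sides of a line of $\mathbb Z^2$ to be mirror images of each other, see [1, 3].

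In 2021, Barbieri, Sablik and Salo [4] found groups with no such limitation, for instance $F_2\times F_2$. They called them *self-simulable*, and they proved that among finitely presented groups this property is invariant under quasi-isometries. In 2025, together with Blot [3], they turned the mirror argument into a geometric obstruction, the presence of *UFOs*. Groups with this obstruction are called *extraterrestrial*. Knowing no other obstruction, they asked whether some group is neither strongly self-simulable nor extraterrestrial [3, Question 1.1]. Later work treats graph products [6], and the self-simulability of groups quasi-isometric to $\mathbb H^d$, $d\ge3$, is announced in [2]. To our knowledge, the question has remained open.

Our construction resembles the scheme of [15]. There, the same tiles produce one generation after another, and a dense set of seeds opens computing areas. Negative curvature puts infinitely many areas in each generation, and they are all synchronized along common rows. We work in an arbitrary group, where a row is a simulated copy of the whole Cayley graph. What our construction needs turns out to be a property of the graph, which we call *transparency*.

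The second section contains the definitions. In the third we prepare the room for the construction, in the fourth we stack the generations, and in the fifth we place the computations on them. This gives:

**Theorem 1.** *An infinite finitely generated group is strongly self-simulable if and only if its Cayley graph is transparent.*

In the sixth section we build a group designed to violate transparency. In the seventh we complete the proof of the main result:

**Theorem 2.** *There is an infinite finitely generated group which is neither extraterrestrial nor strongly self-simulable.*

So the answer to the question of [3] is yes. The eighth section draws corollaries, and the last one indicates what remains open.

Several ideas come from elsewhere. A program which contains its own description is the device of Durand, Romashchenko and Shen [8]. Disjoint tapes in non-amenable groups come from [4], and guessing an auxiliary structure by local rules is in the spirit of [7]. The group of Theorem 2 combines the graphical small cancellation groups of Gromov [9] and Osajda [17] with Tanner's codes [19]. Like [15], that part grows a structure level by level, and its proof does not depend on Theorem 1.

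## 2 The general strategy

Let $G$ be an infinite group with a finite symmetric generating set $\Sigma$. Its Cayley graph $\Gamma$ joins $u$ to $us$ for $s\in\Sigma$, and $B_r(u)$ is the ball of radius $r$ about $u$. The group acts on colourings by $(gy)(u)=y(g^{-1}u)$.

A **subshift of finite type**, or SFT, is the set of colourings which avoid finitely many given patterns. A **factor** is an image under a continuous equivariant map, and a subshift is **sofic** if it is a factor of an SFT. Every sofic subshift is the image, under a map applied symbol by symbol, of an SFT whose forbidden patterns lie on edges of $\Gamma$.

The following definitions are those of [3].

A subshift is **effectively closed by patterns** if it is defined by a recursively enumerable list of forbidden patterns, whose positions are given by words.

Let the free group on a finite generating set of $G$ act by computable maps on an effectively closed subset of $\{0,1\}^{\mathbb N}$. Then $G$ acts on the points fixed by all the words which are trivial in $G$. Up to conjugacy, these are the **relatively effective** actions. The group is **strongly self-simulable** if each of them is a factor of an SFT. For recursively presented groups, this is the self-simulability of [4].

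An **$(m,k,r)$-UFO** is a triple $(U,F,O)$ of disjoint finite sets of vertices, with $U$ non-empty, such that:

- $|U|\ge m|F|$;
- some bijection from $U$ to $O$ moves each vertex by at most $k$;
- every path from $U$ to $O$ which avoids $F$ has length at least $r$.

The group is **extraterrestrial** if for every $m$ there is $k$ such that $(m,k,r)$-UFOs exist for all $r$. This does not depend on $\Sigma$. We use two facts from [3].

**(F1)** On a strongly self-simulable group, every subshift which is effectively closed by patterns is sofic.

**(F2)** Infinite amenable groups are extraterrestrial, and extraterrestrial groups are not strongly self-simulable.

Now we define transparency. A **system** on $\Gamma$ consists of a finite set of symbols and, for each vertex $u$, a **rule**, which is a set of allowed labellings of $B_1(u)$. The rule may change from one vertex to another. A labelling is **valid on** a set if it obeys the rules at the vertices of this set, and **valid** if it obeys all of them.

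A **wiring of range $k$** is a set of disjoint pairs $\{u,v\}$ of distinct vertices at distance at most $k$. Consider a system with symbols in $\{0,1\}\times\{1,\dots,K\}$, and call the first component the **bit**. The system **enforces** the wiring **within radius $r$** if:

(a) every assignment of bits which is constant on each pair comes from a valid labelling;

(b) for each pair $\{u,v\}$, a labelling valid on $B_r(u)$ gives the same bit to $u$ and $v$.

The graph is **transparent** if there is $K$ such that, for every $k$, there is $r$ for which every wiring of range $k$ is enforced within radius $r$ by such a system. The point is that $K$ does not depend on $k$. The definition mentions neither computability nor the group law.

A UFO is a wall with all of $U$ on one side and all of $O$ on the other. Less is needed to defeat transparency: it is enough that a wall separate each vertex from its own partner within a large radius. Our group will have finite walls of this kind. Going round a cycle of such a wall permutes its sides, and this happens too often to allow a consistent choice of $U$ and $O$.

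## 3 The general frame: owners and cells

### 3.1 Owners and tapes

**Lemma 1.** *Suppose that $G$ is not amenable. For every $q$ there is an injection $\psi:G\times\{1,\dots,q\}\to G$ with $\operatorname{dist}(u,\psi(u,i))$ bounded and with the following property. Call $u$ the **owner** of $\psi(u,i)$. Then there is no infinite sequence of vertices each of which is owned by the next.*

*Proof.* Non-amenability gives $t$ with $|AB_t(1)|\ge(q+2)|A|$ for all finite $A$. By Hall's theorem, there is an injection of $G\times\{1,\dots,q+2\}$ into $G$ which moves vertices by at most $t$.

Link each vertex to its owner, if it has one. In each component of this graph, choose a vertex and erase the links on the path formed by its successive owners. The chains of owners issued from two vertices of a component meet, so all chains now stop. Each vertex has lost at most two of the vertices it owned, and we keep $q$ of the others. ∎

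The **depth** of a vertex is the number of its successive owners. When $q=2$, the **tape** of $u$ is the sequence $u_0=\psi(u,1)$, $u_{i+1}=\psi(u_i,2)$. As $\psi$ is injective, the vertices $u_i$, for $u\in G$ and $i\ge0$, are all distinct.

**Lemma 2.** *If $\Gamma$ is transparent, then $G$ is not amenable.*

*Proof.* Pair a finite set $A$ with a disjoint set of the same size, and enforce this wiring. Let $F$ be the union of the balls of radius $1$ which meet both $A$ and its complement.

If two valid labellings agree on $F$, then using the first on $A$ and the second elsewhere gives a valid labelling. By (b), the two labellings have the same bits on $A$. By (a), we get $2^{|A|}\le(2K)^{|F|}$. This excludes Følner sets. ∎

### 3.2 Cells

Give each vertex $c$ **cells**, each of which contains one bit.

**Lemma 3.** *Suppose that $\Gamma$ is transparent, and fix $c$. There is a finite set $\mathcal B$, with a surjection onto the contents $\{0,1\}^c$ of the cells, such that the following holds. For every partition of all the cells into classes of uniformly bounded diameter, there are a system with symbols in $\mathcal B$ and a radius $r$ such that:*

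*(a) every filling of the cells which is constant on classes comes from a valid labelling;*

*(b) a labelling valid on $B_r(u)$ is constant on the class of each cell of $u$.*

*Proof.* Join the cells of each class in a chain by wires. The wires whose ends lie at different vertices form a multigraph of degree at most $2c$. Colour them greedily with $4c$ colours, so that each colour is a wiring. Enforce each of these wirings by a system.

A symbol of $\mathcal B$ consists of the contents of the $c$ cells and one symbol of each of the $4c$ systems. Keep the rules of these systems. Also require that the bit at each end of a coloured wire equal the content of its cell, and that two cells wired at the same vertex be equal. Both assertions follow. ∎

## 4 A parenthesis on generations

Fix a finite alphabet $\mathcal A$, a subset $\mathcal A_0$, and an SFT $W\subset(\mathcal A\times\mathcal A)^G$. A **tower** is a sequence $(a_j)_{j\ge0}$ in $\mathcal A^G$ such that $a_0$ takes its values in $\mathcal A_0$ and $(a_j,a_{j+1})\in W$ for all $j$. We call $a_j$ the **generation** $j$. The group acts on the space of towers by translating all generations together.

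**Lemma 4.** *If $\Gamma$ is transparent, every space of towers is a factor of an SFT.*

*Proof.* After adding forbidden symbols, we may assume that $\mathcal A=\{0,1\}^e$. Give each vertex $u$ the following $2e+4$ cells:

- $2e$ **visible** cells, which spell two elements $a(u)$ and $a'(u)$ of $\mathcal A$;
- three **work** cells;
- one **constant** cell.

Let $\mathcal B$ be given by Lemma 3. Left translation identifies the possible rules at all vertices with one finite set.

A **program** $\pi$ assigns to each $u$ a rule $\rho(u)$ and a bit $\varepsilon(u)$. A labelling $y\in\mathcal B^G$ is **good at $u$** for $\pi$ if it obeys $\rho(u)$, its constant cell at $u$ contains $\varepsilon(u)$, and its visible part $(a,a')$ obeys the local condition of $W$ at $u$. Encode symbols and values of programs by strings of bits of fixed lengths, in such a way that every string has a meaning.

*A program which describes itself.* For each $u$, introduce Boolean variables which encode a symbol $y'(u)$, a value $\pi'(u)$ and the element $a'(u)$. Consider the statement

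$$E_u:\quad y'\text{ is good at }u\text{ for }\pi',\text{ and the }a\text{-part of }y'(u)\text{ is }a'(u).$$

It involves boundedly many variables, attached to vertices near $u$, and it has the same form for all $u$. Write it as a conjunction of clauses with at most three literals, using auxiliary variables private to $u$. By adding trivial clauses, arrange that every variable attached to $u$ occurs in one of them.

Apply Lemmas 2 and 1, with $q$ equal to the number of these clauses plus the number of bits of $\pi'(u)$. Use the vertices owned by $u$ as follows.

- Each clause of $E_u$ is hosted by one of them, whose work cells hold the variables of the clause.
- Each bit of $\pi'(u)$ is held in the constant cell of another one.

The variables $a'(u)$ are also held in the corresponding visible cells of $u$. Put in one class the cells which hold the same variable, and leave the other cells as singletons. The classes have bounded diameter, so Lemma 3 gives a system.

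Let $\rho(v)$ be the rule of this system at $v$, together with the clause hosted by $v$, if any. Define $\varepsilon$ by induction on the depth. If the constant cell of $v$ holds the $i$-th bit of $\pi'(u)$, then $\varepsilon(v)$ is the $i$-th bit of a fixed code of $(\rho(u),\varepsilon(u))$. Otherwise $\varepsilon(v)=0$. This defines a program $\pi$.

Choose at each $u$ a **table** which gives, for every bit of $y'(u)$, the position relative to $u$ of one cell holding it. Reading these cells defines a map $\mathcal D:\mathcal B^G\to\mathcal B^G$. For some $R$ and all $u$, we have:

**(∗)** if $y$ is good for $\pi$ on $B_R(u)$, then $\mathcal D(y)$ is good for $\pi$ at $u$, and the $a$-part of $\mathcal D(y)(u)$ is the $a'$-part of $y(u)$.

Indeed, the cells which hold any given variable of $E_u$ agree, the clauses are satisfied, and the constant cells spell $\pi(u)$.

*The SFT.* A configuration of $\Omega$ consists of an arbitrary program, arbitrary tables of the same range as above, and a labelling $y$. We require that $y$ be good everywhere, with $a$-part in $\mathcal A_0$. We also require that the program and the tables satisfy (∗) at every vertex, for all labellings. At a given vertex, this last condition concerns only a ball of fixed radius. So $\Omega$ is an SFT.

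For a configuration of $\Omega$, all the labellings $y_j=\mathcal D^j(y)$ are good, and their $a$-parts form a tower. This map is continuous and equivariant.

*Surjectivity.* Take a tower $(a_j)$, and use the program and tables built above. Fix $J$. We construct $y_J,\dots,y_0$ such that:

- $y_j$ has visible part $(a_j,a_{j+1})$ and constant cells $\varepsilon$;
- $\mathcal D(y_j)=y_{j+1}$ for $j<J$;
- $y_j$ is good at every vertex of depth less than $J-j$.

For $y_J$, only the first condition matters. Given $y_{j+1}$, set $y'=y_{j+1}$, $\pi'=\pi$ and $a'=a_{j+1}$. Wherever $y_{j+1}$ is good at $u$, choose the auxiliary variables so that the clauses of $E_u$ hold. Fill the cells accordingly, with $a=a_j$ and constant cells $\varepsilon$.

This filling is constant on classes, so Lemma 3(a) gives a labelling $y_j$. It can fail to be good only at the host of a clause of some $u$ where $y_{j+1}$ is not good. Such a host has depth at least $J-j$, as required.

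Letting $J\to\infty$, compactness gives a configuration of $\Omega$ which is mapped to $(a_j)$. ∎

## 5 The computing areas

Every vertex will be the seed of a computing area. The rows of all the areas are the generations, so that neighbouring areas can compare their inputs row by row. Once the generations are available, the argument is that of [4].

**Lemma 5.** *If $G$ is not amenable, every relatively effective action of $G$ is a factor of a space of towers.*

*Proof.* Let the action come from an action of the free group on a finite set $I$ of generators, on an effectively closed set $X$. There is a Turing machine with a one-sided tape which runs for ever exactly on the inputs $\big(x,(s^{-1}x)_{s\in I}\big)$ with $x\in X$. Let $t$ bound the displacement in Lemma 1 for $q=2$.

Reading all the generations at a vertex $u$ will give:

- two pointers $p_0(u),p_1(u)\in B_t(1)$, which are the same in all generations;
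- a sequence $x(u)\in\{0,1\}^{\mathbb N}$;
- a configuration $\tau(u)$ of the machine, possibly without a head.

The $j$-th entries of $x(u)$ and $\tau(u)$ lie in the generation $j$. We require that $\tau(up_0(u))$ be the initial configuration on the input $\big(x(u),(x(us))_{s\in I}\big)$, that $\tau(up_1(u))$ follow from $\tau(u)$ by one step, and that no halting state occur.

These conditions are local in $G$ and involve three consecutive generations. Let each generation also store a copy of the preceding data, with a special mark in the generation $0$. The conditions then define a space of towers.

In a tower, following the pointers from $u$ gives an infinite computation. So $x(u)\in X$ and $x(us)=s^{-1}x(u)$ for all $u$ and $s$. Hence $x(1)$ is fixed by every word which is trivial in $G$, and the map to $x(1)$ is continuous and equivariant.

Conversely, let $x$ be such a fixed point, and put $x(u)=u^{-1}x$. Take the pointers given by $\psi$. Write the computation of $u$ along its tape, and put the blank headless configuration at the vertices which lie on no tape. This is a tower which is mapped to $x$. ∎

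*Proof of Theorem 1.* If $\Gamma$ is transparent, Lemmas 2, 4 and 5 show that $G$ is strongly self-simulable.

Conversely, suppose that $G$ is strongly self-simulable. By (F2) it is not amenable. Take $t$ as above, and define the **pointer subshift**. Each vertex $u$ carries two pointers in $B_t(1)$, a letter of $\Sigma\cup\{\#\}$, and a bit. Put $u_0=up_0(u)$ and $u_{i+1}=u_ip_1(u_i)$. We require that, if the letters at $u_0,u_1,\dots$ begin with a word $w$ followed by $\#$, then $u$ and $uw$ have the same bit.

This subshift is effectively closed by patterns. By (F1), it is the symbol-by-symbol image of an SFT $\widehat Y$ with conditions on edges.

Given a wiring of range $k$, fix the pointers given by $\psi$. Write on the tape of each vertex a word of length at most $k$ which leads to its partner, or the empty word if it has none. Put $\#$ everywhere else. Our system has the symbols and the rules of $\widehat Y$, with the further requirement that the pointers and letters be the chosen ones.

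The alphabet does not depend on $k$, and (a) is clear. For words of length at most $k$, the condition at $u$ concerns a ball of fixed radius. By compactness, it holds as soon as the rules of $\widehat Y$ hold on $B_r(u)$, for some $r$ which depends only on $k$. This is (b). ∎

## 6 Implementing twisted walls in a group

### 6.1 The relators

Put $d=14$. By [14], there are finite connected bipartite $d$-regular graphs $\Theta_n$ whose girths $g_n$ tend to infinity and whose diameters are at most $Ag_n$, for a constant $A$.

By Osajda's theorem [17], after passing to a subsequence, their edges can be oriented and labelled by a finite set $S$ so that:

- the edges at a vertex are read as $d$ different elements of $S^{\pm}=S\cup S^{-1}$;
- a word of length at least $g_n/8$ which is read along a path of $\Theta_n$ is read along no other path of any $\Theta_m$.

Paths are without backtracking here. We assume that the girths increase and are at least $8$. We add unused letters to $S$, at least two of them, so that $D=|S^\pm|\ge2d$.

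Let $P_0$ be the group generated by $S$ whose relations are the words read along closed paths of the graphs $\Theta_n$. Let $\Lambda$ be its Cayley graph. It is bipartite, since all relations have even length. We use three standard results of graphical small cancellation theory.

**(S1)** Each $\Theta_n$ embeds isometrically in $\Lambda$ as a labelled graph [16, 11]. We call the translates of these subgraphs **relators**. By the labelling condition, two different relators of girths $g$ and $g'$ share no path of length at least $\min(g,g')/8$.

**(S2)** Suppose that two different geodesics issued from $v$ meet again only at their other end. Then some relator, of girth $g$, contains a simple cycle formed by an initial segment of each geodesic and a path of length less than $g/8$. This cycle bounds the end face in Strebel's classification of bigons, see [11].

**(S3)** The presentation of $P_0$ given by a free basis of each $\pi_1(\Theta_n)$ is aspherical [16, 10].

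In (S2), each of the two segments is at most half of the cycle, so each is longer than $3g/8$.

### 6.2 Isoclines

Choose an origin $o$ in $\Lambda$. The spheres about $o$ play the part of the isoclines of [15], and every edge joins two consecutive spheres. A **father** of $v$ is a neighbour which is closer to $o$. A path **descends** if each of its steps goes to a father.

Say that $v$ is **deep** in a relator of girth $g$ if the relator contains a descending path of length at least $g/4$ issued from $v$. An edge is **inner** if it belongs to a relator in which both its ends are deep.

**Lemma 6.** *A vertex is deep in at most one relator, and it has at most $d$ fathers. A finite set $\Phi$ of vertices spans at most $|\Phi|$ edges which are not inner.*

*Proof.* Suppose that $v$ is deep in two relators $\Theta\ne\Theta'$, of girths $g$ and $g'$. Extend the two descending paths down to $o$. By (S1), they part after fewer than $\min(g,g')/8$ steps, at a vertex $w$.

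Apply (S2) to their portions between $w$ and their next common vertex. We get a relator $\Theta''$, of girth $g''$, which follows each of them from $w$ for more than $3g''/8$ steps. The first path stays in $\Theta$ for more than $g/8$ steps after $w$, so (S1) gives $\Theta''=\Theta$. In the same way $\Theta''=\Theta'$, a contradiction.

Now let $v_1\ne v_2$ be fathers of $v$. By (S2), some relator of girth $g$ contains descending paths from $v$ through $v_1$ and through $v_2$, both longer than $3g/8$. As $3g/8-1\ge g/4$, the vertices $v,v_1,v_2$ are deep in it.

Hence, if $v$ has several fathers, all the edges to them are inner and lie in one relator. So $v$ has at most $d$ fathers, and at most one edge from $v$ to a father is not inner. ∎

### 6.3 The code and the gains

Let $p>D$ be a prime, and choose distinct elements $\lambda_h\in\mathbb F_p$ for $h\in S^\pm$. Define the code

$$\mathcal K=\Big\{c\in\mathbb F_p^{S^\pm}:\ \sum_h c(h)\lambda_h^i=0\ \text{ for }0\le i\le d-2\Big\}.$$

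By Vandermonde's determinant, any $d-1$ entries of a word of $\mathcal K$ can be solved for uniquely in terms of the others. Consequently:

- a non-zero word has at least $d$ non-zero entries;
- every set of $d$ positions is the support of a word;
- exactly $p^{j+1}$ words are supported within a given set of $d+j$ positions.

Put $Z=\mathbb F_p^\times$, and give each oriented edge $e$ of $\Theta_n$ a **gain** $\gamma(e)\in Z$.

A **bad pattern** consists of a non-empty connected subgraph $(\Phi,E)$ of $\Theta_n$ and non-zero words $c_v\in\mathcal K$, for $v\in\Phi$, with two properties:

1. For each edge $e\in E$, going from $v$ to $w$ with label $s$, we have $c_v(s)=\gamma(e)c_w(s^{-1})\ne0$.
2. Let $j_v$ count the non-zero entries of $c_v$ which do not correspond to edges of $E$. Then $\sum_v j_v\le3|\Phi|$.

**Lemma 7.** *If $p$ is large enough, every $\Theta_n$ has a choice of gains with no bad pattern.*

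*Proof.* Choose the gains independently and uniformly. Consider a possible pattern with $N$ vertices. Counting non-zero entries gives $2|E|+3N\ge dN$, so $|E|\ge11N/2$. Thus $E$ contains a cycle, $N\ge g_n$, and $\Theta_n$ has at most $d^{(A+1)N}$ vertices.

The set $\Phi$ is covered by a walk of length less than $2N$, so there are at most $d^{(A+3)N}$ choices for it. There are at most $2^{dN}$ choices for $E$ and $2^{DN}$ choices for the supports of the words. The support of $c_v$ has at most $d+j_v$ elements, so there remain at most $p^{\sum(j_v+1)}\le p^{4N}$ choices for the words.

Once all these choices are made, property 1 prescribes the gain of each edge of $E$. So the probability that a bad pattern exists is at most

$$\sum_{N\ge1}\Big(d^{A+3}\,2^{d+D}\,p^4\,(p-1)^{-11/2}\Big)^N .$$

This is less than $1$ for large $p$, independently of $n$. ∎

Fix such a prime and such gains. Write $P_0=F(S)/\mathcal N$. By (S3), the group $\mathcal N/[F(S),\mathcal N]$ is free abelian on the defining relations. So there is a conjugation-invariant homomorphism $\chi:\mathcal N\to Z$ which sends the label of each closed path of $\Theta_n$ to the product of its gains. An edge crossed backwards contributes the inverse of its gain.

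Let $P$ be the quotient of $F(S)\times Z$ obtained by identifying each $w\in\mathcal N$ with $\chi(w)$. It is a central extension of $P_0$ by $Z$. By construction, the vertices $v$ of any relator have lifts $\tilde v\in P$ such that

$$\tilde v s=\gamma(e)\,\tilde w\quad\text{for each of its edges }e\text{ from }v\text{ to }w\text{ with label }s. \tag{1}$$

### 6.4 Signals

A **signal** is a map $\varphi:P\times S^\pm\to\mathbb F_p$ such that, for $x\in P$, $h\in S^\pm$ and $z\in Z$,

$$\varphi(x,h)=\varphi(xh,h^{-1}),\qquad \varphi(zx,h)=z\,\varphi(x,h),\qquad \varphi(x,\cdot)\in\mathcal K. \tag{2}$$

Whether $\varphi(x,h)\ne0$ depends only on the corresponding edge of $\Lambda$. Such edges, and their ends, are said to be **lit**.

The next two lemmas are the heart of the construction. Locally, a signal can light exactly a relator. Globally, the lit graph always expands.

**Lemma 8.** *Let $\Theta$ be a relator of girth greater than $2r$, and let $o$ be one of its vertices. There is a signal such that an edge with an end in $B_r(o)$ is lit if and only if it belongs to $\Theta$.*

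*Proof.* Take $o$ as the origin, and define the signal one sphere after another. When we reach $v$, the values on the edges to its fathers are known. We choose the other values at one lift of $v$ so as to get a word of $\mathcal K$, and extend them by (2).

Let $v\in B_r(o)$. If $v\notin\Theta$, the known values are zero, and we choose the zero word. If $v\in\Theta$, we choose a word whose support consists of the $d$ edges of $\Theta$ at $v$. For $v\ne o$, exactly one of these edges leads to a father, by (S1) and the hypothesis on the girth. Its value is the only known non-zero one, and we match it by scaling the word.

If $v\notin B_r(o)$, Lemma 6 leaves at least $D-d\ge d-1$ entries free, so the word can be completed. ∎

**Lemma 9.** *For every signal and every finite set $\Phi$ of lit vertices, at least $|\Phi|$ lit edges have exactly one end in $\Phi$.*

*Proof.* Suppose not, and choose any origin. Let $E$ be the set of lit inner edges with both ends in $\Phi$. Let $j_v$ be the number of other lit edges at $v$. By Lemma 6,

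$$\sum_{v\in\Phi}j_v\le|\Phi|+2|\Phi|.$$

So on some component of $(\Phi,E)$ the average of $j_v$ is at most $3$. This component is not a single vertex, since a lit vertex has at least $d$ lit edges. By Lemma 6, it lies in one relator.

Put $c_v=\varphi(\tilde v,\cdot)$. For an edge $e$ of the component, from $v$ to $w$ with label $s$, formulas (1) and (2) give

$$c_v(s)=\varphi(\tilde vs,s^{-1})=\gamma(e)\,c_w(s^{-1}).$$

This is a bad pattern, a contradiction. ∎

We shall use Lemma 9 in an analytic form. Let $\xi\in\ell^2(P)$ vanish above the vertices which are not lit. Then

$$\|\xi\|^2\le 2D\sum_{\substack{x\in P,\ s\in S\\ \varphi(x,s)\ne0}}|\xi(xs)-\xi(x)|^2. \tag{3}$$

This is Cheeger's argument. Let $\eta(v)$ be the norm of $\xi$ on the fibre of $v\in P_0$. Apply Lemma 9 to the level sets of $\eta^2$, and then the Cauchy–Schwarz inequality. Summing over the lit edges $vw$, we get

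$$\|\eta\|^2\le\sum|\eta(v)^2-\eta(w)^2|\le\sqrt{2D}\,\|\eta\|\,\Big(\sum|\eta(v)-\eta(w)|^2\Big)^{1/2}.$$

The triangle inequality in each fibre then gives (3).

### 6.5 The group

Let $L$ be the free group on two letters $b$ and $b'$, and put $Q=P\times L$. Let $M$ be the $\mathbb F_p$-vector space generated by **lamps** $a(x,h)$, for $x\in Q$ and $h\in S^\pm$, subject to the relations

$$a(x,h)=a(xh,h^{-1}),\qquad a(zx,h)=z\,a(x,h),\qquad \sum_h\lambda_h^i\,a(x,h)=0\quad(0\le i\le d-2).$$

A linear form on $M$ is the same thing as a family of signals, one for each element of $L$. The group $Q$ acts on $M$ by $y\cdot a(x,h)=a(yx,h)$. From now on,

$$G=M\rtimes Q .$$

Put $t_h=a(1,h)$, so that $t_{s^{-1}}=s^{-1}t_ss$. As generators of $G$ we take the letters of $S$, a generator $z_0$ of $Z$, the letters $b$ and $b'$, and the $t_s$ for $s\in S$. Writing the elements of $G$ as pairs $(\mu,x)$, we have

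$$(\mu,x)\,t_h=(\mu+a(x,h),x),\qquad (\mu,x)\,y=(\mu,xy)\quad\text{for }y\in Q.$$

## 7 Completing the proof

### 7.1 A mirror which tiles cannot force

Choose a letter $\sigma$ which labels at least a proportion $1/|S|$ of the edges of $\Theta_n$ for infinitely many $n$. Put $t=t_\sigma$. Let $Y\subset\{0,1,\star\}^G$ be defined by the condition

$$y(g)=\star\quad\Longrightarrow\quad y(gb^i)=y(gtb^{-i})\ \text{ for all }i\ge1 .$$

This subshift is effectively closed by patterns.

**Lemma 10.** *The subshift $Y$ is not sofic.*

*Proof.* Suppose that $Y$ is the symbol-by-symbol image of an SFT $\widehat Y\subset\mathcal B^G$ with conditions on edges. Fix $N$ with $2^{N/|S|}>|\mathcal B|$, and let $r>N$.

Take one of the above graphs $\Theta_n$ with $g_n>2r$, embedded as a relator $\Theta$. Let $\widetilde\Theta\subset P\subset Q$ be the preimage of its vertex set. Let $M_0$ be the span of the lamps $a(x,h)$ with $x$ within distance $r$ of $\widetilde\Theta$. It is finite.

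Put $F=M_0\times\widetilde\Theta$. Let $V$ be the set of $(\mu,x)\in F$ such that the edge labelled $\sigma$ which leaves the image of $x$ in $\Lambda$ belongs to $\Theta$. Then $|V|\ge|F|/|S|$.

The elements $gb^i$ and $gtb^{-i}$, for $g\in V$ and $i\ge1$, are all distinct and lie outside $V$, as their $L$-coordinates show. Put $\star$ on $V$. For $g\in V$ and $1\le i\le N$, put the same arbitrary bit at $gb^i$ and $gtb^{-i}$. Put $0$ elsewhere. This gives $2^{N|V|}>|\mathcal B|^{|F|}$ configurations of $Y$.

So two of them have lifts $\hat y,\hat y'\in\widehat Y$ which agree on $F$. Their bits differ at some $gb^i$, where $g=(\mu_0,x_0)\in V$ and $i\le N$.

Take the signal of Lemma 8 centred at the image of $x_0$. View it as a linear form $\varphi$ on $M$, with the zero signal for each non-trivial element of $L$. Define $f(\mu,x)=\varphi(\mu)$.

Consider an edge inside $B_r(g)$ along which $f$ changes. It joins $(\mu,x)$ to $(\mu+a(x,s),x)$, with $\varphi(a(x,s))\ne0$. By Lemma 8, $x\in\widetilde\Theta$. Since $B_r(g)\subset M_0\times Q$, both ends of the edge lie in $F$.

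Now use $\hat y$ where $f=f(g)$, and $\hat y'$ elsewhere. The resulting labelling obeys the conditions of $\widehat Y$ on all edges inside $B_r(g)$. We have

$$f(gb^i)=f(g),\qquad f(gtb^{-i})=f(g)+\varphi(a(x_0,\sigma))\ne f(g).$$

So the image of this labelling has $\star$ at $g$ and different bits at $gb^i$ and $gtb^{-i}$.

Translate $g$ to $1$, and let $r\to\infty$ along a subsequence on which $i$ is constant. A limit point belongs to $\widehat Y$, and its image is not in $Y$, a contradiction. ∎

By (F1), $G$ is not strongly self-simulable.

### 7.2 Almost closed cochains

For $\xi\in\ell^2(G)$, put $(R_g\xi)(x)=\xi(xg)$. A **cochain** $c$ is a family of functions $c_s\in\ell^2(G)$, one for each generator $s$. We regard $c_s(x)$ as a value on the edge from $x$ to $xs$, and give the reversed edge the opposite value.

For a word $w$, let $c_w(x)$ be the sum of the values along the path issued from $x$ with label $w$. Thus $c_{vw}=c_v+R_vc_w$. For $f\in\ell^2(G)$, the cochain $\partial f$ is given by $(\partial f)_s=(R_s-1)f$.

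Suppose that two elements $u,u'$ freely generate a free subgroup. By Kesten's theorem [13], the average $T$ of $R_u^{\pm1}$ and $R_{u'}^{\pm1}$ has norm $\sqrt3/2$. So $T-1$ is invertible, and for an absolute constant $C$,

$$\|\xi\|\le C\max\big(\|(R_u-1)\xi\|,\ \|(R_{u'}-1)\xi\|\big). \tag{4}$$

This applies to $b$ and $b'$. It also applies to two unused letters of $S$, since they generate a free factor of $P_0$.

**Lemma 11.** *There are a finite set $\mathcal R$ of words equal to $1$ in $G$ and a constant $C$ with the following property. For every cochain $c$ there is $f\in\ell^2(G)$ such that, for all generators $s$,*

$$\|c_s-(\partial f)_s\|\le C\varepsilon,\qquad\text{where }\ \varepsilon=\max_{w\in\mathcal R}\|c_w\|.$$

*Proof.* The set $\mathcal R$ consists of the finitely many relations used below. Write $\xi\approx\eta$ if $\|\xi-\eta\|$ is at most $\varepsilon$ times a constant independent of $c$. A relation $v=w$ then gives $c_v\approx c_w$. Subtracting $\partial f$ from $c$ does not change $\varepsilon$.

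*The generators of $Q$.* Let $q\in S\cup\{z_0\}$, and let $\kappa$ be one of $b^{\pm1},b'^{\pm1}$. The relation $q\kappa=\kappa q$ gives

$$(R_\kappa-1)c_q\approx(R_q-1)c_\kappa. \tag{5}$$

Let $T$ and $\bar c$ be the averages of $R_\kappa$ and $c_\kappa$ over the four values of $\kappa$. Put $f=(T-1)^{-1}\bar c$. Since $T$ commutes with $R_q$, averaging (5) gives $c_q\approx(R_q-1)f$.

Subtract $\partial f$ from $c$, so that $c_q\approx0$. Then (5), and (4) for two unused letters, give $c_\kappa\approx0$. It remains to prove that $c_{t_s}\approx0$.

*The lamps.* The elements $t_h$, $h\in S^\pm$, generate a finite subgroup $H$. Fix a word for each element of $H$, using $s^{-1}t_ss$ for $t_{s^{-1}}$. For $\alpha\in H$ we have $c_{t_h\alpha}\approx c_{t_h}+R_{t_h}c_\alpha$. Averaging over $\alpha$ gives

$$c_{t_h}\approx(R_{t_h}-1)\xi,\qquad\text{where }\ \xi=-\frac1{|H|}\sum_{\alpha\in H}c_\alpha .$$

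This remains true if we subtract from $\xi$ its projection on the $R_H$-invariant vectors. So we assume that $\xi$ is orthogonal to these vectors.

Since $c_s\approx0$, we have $c_{t_{s^{-1}}}\approx R_s^{-1}c_{t_s}$. Applying $R_s$ gives $c_{t_s}\approx(R_{t_s}-1)R_s\xi$. Comparing the two expressions for $c_{t_s}$, we obtain

$$(R_{t_s}-1)(R_s-1)\xi\approx0\qquad\text{for all }s\in S. \tag{6}$$

*Fourier transform.* Put $\omega=e^{2\pi i/p}$. The dual group of $M$ is the compact group of linear forms $\varphi$. Let $\hat\xi(\varphi,x)$ be the Fourier transform of $\xi(\mu,x)$ in the variable $\mu$. Then $R_{t_h}$ becomes multiplication by $\omega^{\varphi(a(x,h))}$, and $R_s$ replaces $x$ by $xs$.

The orthogonality of $\xi$ means that, for almost every $\varphi$, we have $\hat\xi(\varphi,x)=0$ whenever $\varphi(a(x,h))=0$ for all $h$. So (3) applies to $\hat\xi(\varphi,\cdot)$ on each coset of $P$ in $Q$. Also, $|\omega^j-1|\ge4/p$ for $j\ne0$ in $\mathbb F_p$. Summing over the cosets and integrating over $\varphi$, Plancherel's formula gives

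$$\|\xi\|^2\le2D\,(p/4)^2\sum_{s\in S}\|(R_{t_s}-1)(R_s-1)\xi\|^2 .$$

By (6), $\xi\approx0$, and so $c_{t_s}\approx0$. ∎

### 7.3 There are no UFOs

**Lemma 12.** *The group $G$ is not extraterrestrial.*

*Proof.* Below, $C$ denotes constants which depend only on $G$, and $C_k$ denotes constants which also depend on $k$.

Fix $k$. Let $\ell$ be the maximum of $k$ and of the lengths of the words of $\mathcal R$, and let $\beta=|B_\ell(1)|$. Consider an $(m,k,r)$-UFO with $r>\max(k,\beta)$. Join each $u\in U$ to its partner in $O$ by a path of length at most $k$. These paths meet $F$, so $F$ is not empty.

Let $\delta(x)$ be the length of a shortest path from $U$ to $x$ which avoids $F$, with $\delta(x)=\infty$ if there is none. At most $\beta|F|$ vertices lie within distance $\ell$ of $F$. So there is $j\in\{0,\dots,r-1\}$ such that the set $J$ of these vertices with $\delta=j$ satisfies

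$$|J|\le\beta|F|/r\le|F|.$$

Let $\theta$ be the indicator function of $\{\delta\le j\}$. It equals $1$ on $U$ and $0$ on $O$. An edge along which $\theta$ changes has an end in $F$ or an end where $\delta=j$.

Define a cochain $c$ as the increment of $\theta$ on the edges which have an end in $F$, and as $0$ on the other edges. Then $\|c_s\|^2\le2|F|$. Along a path of length at most $\ell$ which meets $F$ but not $J$, the sum of $c$ is the increment of $\theta$. Along a path which misses $F$, the sum is $0$.

Hence, for $w\in\mathcal R$, we have $c_w(x)=0$ unless the corresponding closed path meets $J$. This gives $\varepsilon^2\le C|J|$. By Lemma 11, there is $f$ such that $c'=c-\partial f$ satisfies $\|c'_s\|^2\le C|J|$ for all $s$. By (4),

$$\|f\|^2\le C(|F|+|J|)\le C_0|F|,$$

where $C_0$ does not depend on $k$.

Now consider the chosen paths from $U$ to $O$. At most $C_k|J|$ of them meet $J$, and along each of the others the sum of $c$ is $-1$. Moreover,

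$$\sum_{|w|\le k}\|c'_w\|^2\le C_k|J|,$$

so the sum of $c'$ has modulus greater than $1/2$ along at most $C_k|J|$ of the paths.

For every remaining path, from $u$ to $v$, we get $|f(u)-f(v)|\ge1/2$, and therefore $|f(u)|^2+|f(v)|^2\ge1/8$. The pairs $\{u,v\}$ are disjoint, so

$$|U|\le8\|f\|^2+C_k|J|\le\big(8C_0+C_k\beta/r\big)|F|.$$

Fix $m>8C_0+1$. For every $k$, this inequality excludes $(m,k,r)$-UFOs when $r$ is large enough. ∎

Lemmas 10 and 12 prove Theorem 2.

## 8 A few corollaries

The first corollary removes the hypothesis of finite presentation from the invariance theorem of [4].

**Theorem 3.** *Strong self-simulability is a quasi-isometry invariant of infinite finitely generated groups.*

*Proof.* A strongly self-simulable group is not amenable. By Whyte's theorem [20], a quasi-isometry between non-amenable groups can be replaced by a bi-Lipschitz bijection. Such a bijection transports wirings to wirings, and it transports rules of radius $1$ to rules of some fixed radius $\ell$.

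We return to radius $1$ by letting each vertex store the symbols of its ball of radius $\ell$, and requiring neighbours to agree on their copies. The new number of symbols does not depend on the range of the wiring. So transparency is preserved, and Theorem 1 applies. ∎

The proof of Theorem 1 deduces transparency from the soficity of a single subshift. Hence:

**Theorem 4.** *A finitely generated non-amenable group is strongly self-simulable if and only if its pointer subshift is sofic.*

Finally, our example does not rest on a difficult word problem.

**Theorem 5.** *There is an infinite finitely generated group with decidable word problem which is not extraterrestrial and is not self-simulable in the sense of [4].*

*Proof.* The graphs of [14] are explicit. Osajda labels them one after the other, and each step can be carried out by a finite search [17]. The gains of Lemma 7 are also found by a finite search.

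Dehn's algorithm [16] solves the word problem of $P_0$, since only finitely many of the graphs matter for a word of given length. The group $P$ is recursively presented. So, for a word which is trivial in $P_0$, we can enumerate relations until we find the element of $Z$ which it represents. This solves the word problem of $P$, and hence of $Q$.

A combination of lamps is non-zero in $M$ if and only if some family of signals does not vanish on it. By the induction in the proof of Lemma 8, values which satisfy (2) above a ball of $\Lambda$ extend to a signal. So this too is decided by a finite search.

Thus $G$ has decidable word problem. It is then recursively presented, and the two notions of self-simulability agree for it. ∎

## 9 Conclusion

Two questions remain. The first concerns finite presentations. Our construction uses infinitely many graphs $\Theta_n$ and infinitely many commutation relations between lamps. We do not know whether a finitely presented group can be neither extraterrestrial nor self-simulable.

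The second concerns the form of the geometric criterion. The proof of Lemma 10 only needs walls which separate each vertex from its own partner, and Theorem 2 shows that such walls need not produce UFOs. Their absence is necessary for transparency. We do not know whether it is sufficient, or whether a graph without any such wall may still be unable to carry all its wirings at once.
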